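# A short proof of the bracket formula for extensions of Lie–Rinehart algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann, Perlmutter and Ratiu expressed the Poisson bracket attached to an extension of Lie–Rinehart algebras in terms of horizontal and vertical differentials, and deduced the gauged Lie–Poisson bracket on $T^*Q/G$. We prove their theorem by constructing one derivation and subtracting two lines. The proof works over any commutative ring, needs no projectivity or finiteness, and computes the cross terms. We also give a sharp condition for the existence of a connection that removes those terms.

## 1. Introduction

### Known results

Let $Q\to B$ be a principal $G$-bundle with a connection. The Poisson bracket on $T^*Q/G$ is the sum of the canonical bracket of $T^*B$, a curvature term and a Lie–Poisson term. This is due to Montgomery, Marsden and Ratiu [MMR], and Zaalani [Z] gave a coordinate-free proof. It also follows from a coordinate computation in the Atiyah algebroid; see [LMM] and [J, Theorem A.7]. Hu and Stern [HS] describe the bracket on the dual of a Lie algebroid using a connection and its torsion. All these arguments concern smooth vector bundles.

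Huebschmann, Perlmutter and Ratiu [HPR] proved the underlying algebraic theorem, for extensions $0\to L'\to L\to L''\to0$ of finitely generated projective Lie–Rinehart algebras over a commutative algebra $A$. It has two parts (we use the numbering of the arXiv version):

- Theorem 5.6 gives the bracket for an arbitrary linear connection on $L'$, up to two cross terms that are not evaluated.
- Theorem 5.9 shows that the cross terms vanish when $L''=\operatorname{Der}(A)$ and the connection is associated to the splitting of the extension.

I know of no other proof in this generality. A related crossed product decomposition of enveloping algebras, for projective modules in characteristic zero, is proved in [BKS].

### What is new

Theorem 1 below contains both parts, and Section 3 is its entire proof. There are two simplifications.

1. **The horizontal differential is constructed directly, as a derivation.** In [HPR] it is extracted from a $3\times3$ diagram of exact sequences, whose exactness requires an appendix using projectivity and Tor. Here the decomposition of the differentials comes with an explicit inverse, so no exactness has to be proved.

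2. **The Poisson form is computed only on exact differentials, where it is given by definition.** Its horizontal, vertical and mixed blocks are read off afterwards. One subtraction replaces the six-case verification of Theorem 5.6, Lemma 5.7, and the separate argument with double duals for Theorem 5.9.

The result is also stronger. The modules and the quotient $L''$ are arbitrary, the cross terms are explicit, and the condition for their vanishing is necessary as well as sufficient.

Sections 4 and 5 are complements. Section 4 treats the existence of the associated connection, and shows that [HPR, Proposition 5.8] needs an extra hypothesis. Section 5 derives the geometric formulas for all smooth functions. The examples on non-free actions in [HPR, §6] are a separate matter and are not discussed.

The tools are standard: square-zero extensions, the view of a connection as a splitting [A], and testing a bracket on basic and linear functions, as in [C] and [HPR].

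## 2. The theorem

Let $R$ be a commutative ring and $A$ a commutative $R$-algebra. For a commutative $R$-algebra $C$, let $D_C$ be its module of Kähler differentials over $R$.

A *Lie–Rinehart algebra* is an $A$-module and $R$-Lie algebra $L$, with an $A$-linear Lie homomorphism $L\to\operatorname{Der}_R(A)$, such that $[\alpha,a\beta]=a[\alpha,\beta]+\alpha(a)\beta$. The *tautological Poisson bracket* on $S=\operatorname{Sym}_A L$ is defined by
$$
\{a+\alpha,\;b+\beta\}=\alpha(b)-\beta(a)+[\alpha,\beta]
\qquad(a,b\in A,\ \alpha,\beta\in L);
\tag{1}
$$
see [H, Example 3.16]. Its *Poisson form* is the $S$-bilinear form $\pi$ on $D_S$ with $\pi(df,dg)=\{f,g\}$.

**The extension.** Fix an extension $0\to L'\to L\to L''\to0$ of Lie–Rinehart algebras and an $A$-linear section $\omega:L''\to L$. Use $\omega$ to write $L=L'\oplus L''$. Throughout,
$$
a,b\in A,\qquad x,y\in L',\qquad X,Y\in L''.
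$$
The ideal $L'$ acts trivially on $A$. Writing $[\ ,\ ]''$ for the bracket of $L''$, define the curvature $\Omega$ by
$$
[X,Y]=[X,Y]''+\Omega(X,Y).
$$
By the Leibniz rule, $[x,y]$ and $\Omega(X,Y)$ are $A$-bilinear with values in $L'$, and $[X,x]$ is $A$-linear in $X$. Let $S',S''\subset S$ be the symmetric algebras of $L'$ and $L''$.

**The connection.** Fix a *connection* on $L'$, meaning an $R$-linear map
$$
\nabla:L'\to S'\otimes_A D_A,\qquad \nabla(ax)=a\nabla x+x\otimes da.
$$
Ordinary connections are those with values in $L'\otimes_A D_A$. Put $\iota_X(s\otimes da)=sX(a)$ and $\nabla_X=\iota_X\circ\nabla$, and define
$$
K(X,x)=[X,x]-\nabla_Xx\in S'.
$$
This is $A$-bilinear, because the two terms obey the same Leibniz rule in $x$. Call $\nabla$ *adapted* if $K=0$.

**The forms.** Set
$$
H=S\otimes_{S''}D_{S''},\qquad V=S\otimes_A L'.
$$
We also write $\nabla x$ for its images under the natural maps $S'\otimes_A D_A\to H\to D_S$, which are not assumed injective. Let $\sigma:H\to S\otimes_A L''$ be the $S$-linear map with $\sigma(da)=0$ and $\sigma(dX)=1\otimes X$. It is induced by the $A$-linear derivation $X_1\cdots X_n\mapsto\sum_i\big(\prod_{j\ne i}X_j\big)\otimes X_i$.

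Extension of scalars gives four $S$-valued, $S$-bilinear forms:

- $\pi'$ on $V\times V$, from the bracket of $L'$;
- $\pi''$ on $H\times H$, from the Poisson form of $S''$;
- $\widetilde\Omega(\eta,\zeta)=\Omega(\sigma\eta,\sigma\zeta)$ on $H\times H$;
- $\widetilde K(\eta,v)=K(\sigma\eta,v)$ on $H\times V$.

**Theorem 1.**

**(a)** *The natural map $H\to D_S$ and the map $1\otimes x\mapsto dx-\nabla x$ define an isomorphism $\Psi:H\oplus V\to D_S$. Write $d_hf\in H$ and $d_vf\in V$ for the components of $df$.*

**(b)** *For all $f,g\in S$,*
$$
\begin{aligned}
\{f,g\}={}&\pi'(d_vf,d_vg)+\pi''(d_hf,d_hg)+\widetilde\Omega(d_hf,d_hg)\\
&+\widetilde K(d_hf,d_vg)-\widetilde K(d_hg,d_vf).
\end{aligned}
\tag{2}
$$
*Moreover, $\pi$ restricts to $\pi'$ on $V\times V$, to $\pi''+\widetilde\Omega$ on $H\times H$, and to $\widetilde K$ on $H\times V$.*

**(c)** *We have $\pi(H,V)=0$ if and only if $\nabla$ is adapted. In that case the second line of (2) vanishes.*

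## 3. Proof of Theorem 1

Call the elements $u=a+x+X$ of $S$ *affine*. They generate the $R$-algebra $S$, so their differentials generate the $S$-module $D_S$.

**Step 1: one derivation.** Let $M=H\oplus V$. Make $S\oplus M$ a ring with $M^2=0$, and an $A$-algebra through $a\mapsto(a,da)$. The map
$$
L\to S\oplus H\oplus V,\qquad x+X\mapsto(x+X,\ \nabla x+dX,\ 1\otimes x)
$$
is $A$-linear for this structure, because
$$
\nabla(ax)+d(aX)=a(\nabla x+dX)+(x+X)\,da.
$$
It therefore extends to an $A$-algebra map $S\to S\oplus M$. The first component is the identity, so the second is a derivation $(d_h,d_v):S\to M$. On affine elements,
$$
d_hu=da+\nabla x+dX,\qquad d_vu=1\otimes x.
\tag{3}
$$
Let $\Phi:D_S\to M$ be the induced $S$-linear map.

The map $x\mapsto dx-\nabla x$ is $A$-linear, so $\Psi$ is well defined. By (3), $\Psi\Phi$ fixes the generators $du$ of $D_S$, and $\Phi\Psi$ fixes the generators $d(a+X)$ and $1\otimes x$ of $M$. This proves (a).

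**Step 2: one subtraction.** Let $u=a+x+X$ and $w=b+y+Y$. Apply (1) to $L$ for the first line below. For the second, apply (1) to $L''$ and use (3), recalling that $\nabla x$ and $\nabla y$ are $S$-linear combinations of differentials of elements of $A$:
$$
\begin{aligned}
\{u,w\}&=X(b)-Y(a)+[X,Y]''+[X,y]-[Y,x]+\Omega(X,Y)+[x,y],\\
\pi''(d_hu,d_hw)&=X(b)-Y(a)+[X,Y]''+\nabla_Xy-\nabla_Yx.
\end{aligned}
$$
The difference is
$$
K(X,y)-K(Y,x)+\Omega(X,Y)+[x,y].
$$
Since $\sigma(d_hu)=1\otimes X$ and $d_vu=1\otimes x$, and likewise for $w$, this is (2) for the pair $(u,w)$.

Each side of (2) is the value at $(df,dg)$ of an $S$-bilinear form on $D_S=H\oplus V$. The two forms agree on generators, so they are equal. This gives (2), and restricting the forms to the summands gives the rest of (b). Finally, $\widetilde K(dX,1\otimes x)=K(X,x)$, which gives (c). ∎

### Agreement with the statements in [HPR]

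In [HPR] a linear connection is an $S'$-linear retraction $r:D_{S'}\to S'\otimes_A D_A$ of the natural map. Given $r$, the formula $\nabla x=r(dx)$ defines a connection in our sense. Part (a), applied with $L''=0$, gives
$$
D_{S'}=(S'\otimes_A D_A)\oplus(S'\otimes_A L').
$$
Here $r$ is the first projection, since $r(dx-\nabla x)=0$. Thus their vertical module $S\otimes_{S'}\ker r$ is our $V$, with the same map to $D_S$. Their horizontal module is $H$ by definition, and their forms $\pi',\pi'',\widetilde\Omega$ are ours. So (b) contains their Theorem 5.6.

They call $r$ *associated to $\omega$* when, for each $X$, the derivation $\iota_X\circ r\circ d$ of $S'$ is the one given by $a\mapsto X(a)$ and $x\mapsto[X,x]$. This says exactly that $K=0$. So their Theorem 5.9 follows from (c) with $L''=\operatorname{Der}_R(A)$. Their Theorem 4.2, which lists the brackets of generators, is the expansion of $\{u,w\}$ in Step 2.

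## 4. Existence of adapted connections

**Proposition 2.** *For a Lie–Rinehart algebra $L''$, the following are equivalent.*

1. *The map $c:D_A\to\operatorname{Hom}_A(L'',A)$ given by $c(da)(X)=X(a)$ is surjective.*
2. *For every extension of $L''$ with finitely generated projective kernel $L'$, and every section $\omega$, there is an adapted connection.*

*When these hold, the connection can be chosen with values in $L'\otimes_A D_A$.*

*Proof.* Assume 1. Choose finitely many $e_i\in L'$ and $\epsilon_i\in\operatorname{Hom}_A(L',A)$ with $x=\sum_i\epsilon_i(x)e_i$ for all $x$. For any $\theta_{ij}\in D_A$, the usual formula
$$
\nabla x=\sum_i e_i\otimes d(\epsilon_i(x))+\sum_{i,j}\epsilon_i(x)\,e_j\otimes\theta_{ij}
$$
defines a connection. Choose $\theta_{ij}$ with $c(\theta_{ij})(X)=\epsilon_j([X,e_i])$. Then
$$
\nabla_Xx=\sum_i\big(X(\epsilon_i(x))\,e_i+\epsilon_i(x)[X,e_i]\big)=[X,x].
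$$

Assume 2, and let $\lambda\in\operatorname{Hom}_A(L'',A)$. Let $L'=Ae\oplus Ak$, with the $A$-bilinear Lie bracket given by $[k,e]=e$. Form the semidirect product $L=L'\rtimes L''$, in which $L''$ acts by differentiating coefficients. For the section $\omega(X)=X+\lambda(X)k$ we have $[\omega(X),e]=\lambda(X)e$. If $\nabla$ is adapted to this section, the coefficient $\theta\in D_A$ of the monomial $e$ in $\nabla e\in A[e,k]\otimes_A D_A$ satisfies $c(\theta)=\lambda$. ∎

Condition 1 holds if $L''=\operatorname{Der}_R(A)$ and $D_A$ is finitely generated projective. It also holds if $A=C^\infty(B)$ and $L''$ consists of the sections of an involutive subbundle of $TB$. Indeed, a linear form on the subbundle extends to a 1-form on $B$. Embedding $B$ in Euclidean space shows that every 1-form is a finite sum $\sum a_i\,db_i$.

**Example.** Condition 1 can fail when $L''=\operatorname{Der}_R(A)$ is free. Let $A=\mathbb Q[s,t]$ and $R=\mathbb Q[st]$. A derivation $\delta$ is $R$-linear exactly when $t\,\delta(s)+s\,\delta(t)=0$. Hence $\operatorname{Der}_R(A)$ is free on $X=s\partial_s-t\partial_t$. Since $X(A)$ lies in the ideal $(s,t)$, the functional with $\lambda(X)=1$ is not in the image of $c$.

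Proposition 5.8 of [HPR] asserts that an associated connection exists whenever $L''=\operatorname{Der}_R(A)$. The example shows that condition 1 must be added. The proof given there lifts a map along $D_{S'}\to D_{S'}^{**}$, which need not be surjective. This does not affect their Theorem 5.9, where the connection is given, or their geometric applications.

## 5. Smooth functions and cotangent bundle reduction

Let $0\to E'\to E\to E''\to0$ be an extension of Lie algebroids over a manifold $B$. Choose a vector bundle splitting $\omega$ and a linear connection $\nabla$ on $E'$. Define the tensors $\Omega$ and $K$ as above. The manifolds $E^*$ and $E''^*$ carry the linear Poisson structures characterized by (1), with sections viewed as fibrewise linear functions [C].

Write a point of $E^*=E'^*\times_BE''^*$ over $m\in B$ as $z=(\mu,\beta)$. For $f\in C^\infty(E^*)$, let $d_vf\in E'_m$ be its derivative at $z$ with respect to $\mu$. Define $d_hf\in T^*_\beta E''^*$ by
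$$
\langle d_hf,\dot\beta(0)\rangle=\frac{d}{dt}\Big|_{t=0}f(\mu(t),\beta(t)),
$$
where $\beta(t)$ is a curve through $\beta$ and $\mu(t)$ is the parallel transport of $\mu$ along its base curve $m(t)$. Let $\sigma:T^*_\beta E''^*\to E''_m$ be restriction to the fibre.

**Corollary 3.** *For all $f,g\in C^\infty(E^*)$,*
$$
\begin{aligned}
\{f,g\}(z)={}&\pi''_\beta(d_hf,d_hg)
+\big\langle\mu,\ \Omega(\sigma d_hf,\sigma d_hg)+[d_vf,d_vg]\big\rangle\\
&+\big\langle\mu,\ K(\sigma d_hf,d_vg)-K(\sigma d_hg,d_vf)\big\rangle .
\end{aligned}
\tag{4}
$$

*Proof.* Since $\mu(t)$ is parallel, $\frac d{dt}\langle\mu(t),x\rangle=\langle\mu(t),\nabla_{\dot m}x\rangle$. So (3) holds at $z$, with $\nabla x$ read as the pullback of the covector $\langle\mu,\nabla x\rangle\in T_m^*B$. The subtraction in Step 2 then gives (4) for affine functions.

Both sides of (4) depend only on $df(z)$ and $dg(z)$. Every covector at $z$ is the differential of an affine function: take a linear combination of base and fibre coordinates, multiplied by a cutoff function on $B$. ∎

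**Anchors of constant rank.** If the anchor of $E$ has constant rank, take $E'$ and $E''$ to be its kernel and image. These are vector bundles, so the sequence splits. Proposition 2 gives an adapted connection, and the map $D_A\to\Gamma(T^*B)$ turns it into a smooth connection with $K=0$. The second lines of (2) and (4) then vanish. This gives the bracket formulas of [HPR, Theorem 5.17 and Corollary 5.18], without the change of ground ring used there.

**Principal bundles.** Let $Q\to B$ be a right principal $G$-bundle, and take
$$
E'=Q\times_G\mathfrak g,\qquad E=TQ/G,\qquad E''=TB.
$$
We use the convention $\{p_i,q^j\}=\delta_i^j$ of [HPR]. The bracket on $T^*Q$ then satisfies (1) for all functions and vector fields on $Q$, in particular for invariant ones. So the reduced bracket on $T^*Q/G=E^*$ is the linear one.

A principal connection gives the horizontal lift $\omega$ and a connection $\nabla$ on $E'$. Write an invariant vertical field as $x=\sum_i\xi^iZ_i$, where the $Z_i$ are the fundamental fields of a basis of $\mathfrak g$. Invariant fields commute with the $Z_i$, so
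$$
[\omega X,x]=\sum_i(\omega X)(\xi^i)\,Z_i=\nabla_Xx.
$$
Thus $K=0$.

Let $\tau:T^*B\to B$ be the projection and $\vartheta=\sum p_i\,dq^i$ the tautological form. For a covector $\eta$ on $T^*B$, put $\eta^\sharp=\pi''(\eta,\cdot)$. Since $(dp_i)^\sharp=\partial/\partial q^i$ and $(dq^i)^\sharp=-\partial/\partial p_i$, we have $\pi''(\eta,\zeta)=d\vartheta(\eta^\sharp,\zeta^\sharp)$ and $\sigma\eta=\tau_*\eta^\sharp$. Formula (4) becomes
$$
\{f,g\}(z)=d\vartheta\big((d_hf)^\sharp,(d_hg)^\sharp\big)
+\big\langle\mu,\ \tau^*\Omega\big((d_hf)^\sharp,(d_hg)^\sharp\big)\big\rangle
+\big\langle\mu,[d_vf,d_vg]\big\rangle .
$$
This is the gauged Lie–Poisson bracket of [MMR] and [Z], in the form of [HPR, Proposition 5.13]. The signs correspond to computing both $\Omega$ and $[\ ,\ ]$ from commutators of invariant vector fields, as in [HPR, Example 4.1].
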